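# When Is Natural Encoding Optimal for Discrete Degraded Broadcast Channels?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a degraded broadcast channel (DBC) in which noise acts on the input through a binary operation with an identity element. Natural encoding (NE) combines independent codewords, one per receiver, by that same operation. This paper determines, for every number of receivers, all finite operations for which NE achieves capacity whatever the noise. For two receivers they are the groups with a chain of zeros adjoined. For three or more receivers the group must also have order at most two. Associativity is not assumed, and the converse covers arbitrary codebooks and decoders. The paper also finds the capacity region of the $q$-ary symmetric DBC with any number of receivers and shows that NE achieves it. Finally, it disproves a conjecture of Xie, Courtade and Wesel on permutation encoding.

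**Index terms.** Degraded broadcast channel, degraded interference channel, natural encoding, permutation encoding, $q$-ary symmetric channel.

## I. Introduction

### A. Background

Superposition coding achieves the capacity region of every DBC [2]–[4]. In general, the codebook for a stronger receiver depends on the codewords sent to the weaker ones. NE removes this dependence. Equivalently, NE is optimal when separate transmitters, whose signals are combined by the channel operation, gain nothing from cooperating.

Witsenhausen and Wyner [5] introduced the conditional entropy bound that underlies the known discrete results. Benzel [6] used it to show that cooperation is useless for two users and modular addition, and Liu and Ulukus [7] enlarged that class of two-user channels.

Xie, Courtade and Wesel [1] proved that NE is optimal for the broadcast Z channel with any number of receivers. For two receivers, they proved the same for group operations and for discrete multiplication (an abelian group with one zero adjoined). They asked for a general theorem on the optimality of NE. They also conjectured that their permutation encoding for input-symmetric DBCs never needs more permutations than there are inputs.

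Beyond two receivers, the discrete cases that we know to have been settled are binary. The binary-symmetric argument relies on a convexity property whose $q$-ary analogue fails; see Gu and Polyanskiy [8].

### B. Contributions

This paper has three main results.

1. It classifies the finite operations with identity for which NE is optimal on every $K$-receiver channel, for each $K\ge2$ (Theorem 1).
2. It gives explicit $K$-receiver capacity regions, achieved by NE, for $q$-ary symmetric channels and for their extensions by any number of zeros (Theorems 2 and 3).
3. It shows that the number of permutations in the conjecture of [1] can be quadratic in the number of inputs (Theorem 5).

### C. Organization

Section II states the classification. Sections III and IV establish the cases in which NE is optimal. Sections V and VI exclude all other cases. Section VII treats permutation encoding, and Section VIII concludes. Three proofs are placed in the appendices.

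### D. Notation

Let $M$ be a finite set with a binary operation, written $xy$, and a two-sided identity $1$. Products without parentheses are evaluated from left to right, and $xM=\{xw:w\in M\}$. A $K$-receiver *$M$-DBC* has input $X=Y_0$ and outputs
$$Y_j=Y_{j-1}N_j,\qquad j=1,\dots,K,$$
where the noise variables $N_j\in M$ are independent. NE transmits $X=V_K\cdots V_1$ in each coordinate, where the codeword $\mathbf V_j$ depends only on the message for Receiver $j$.

Logarithms are natural, $h$ is the binary entropy function, and $D(\cdot\|\cdot)$ is relative entropy. We write $\delta_x$ for a point mass and $\pi$ for a uniform law. A channel $W$ has rows $W_x$, and $pW$ is its output law under the input law $p$.

## II. The Classification

To *adjoin a zero* to $M$ is to add a new element $0$ with $0x=x0=0$ for all $x$. Let $G^{(r)}$ be the result of doing this $r\ge0$ times in succession to a finite group $G$.

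**Theorem 1.** *Let $K\ge2$. NE achieves the capacity region of every $K$-receiver $M$-DBC if and only if $M\cong G^{(r)}$ for some finite group $G$ and some $r\ge0$, and either $K=2$ or $|G|\le2$.*

The two-receiver results of [1] have $r\le1$, and the Z channel is $\{1\}^{(1)}$. The operation $\{1\}^{(r)}$ is the minimum on a totally ordered set, so NE is always optimal for it. Multiplication modulo $n\ge2$ qualifies for two receivers exactly when $n$ is prime. Multiplication in $\mathrm{GF}(q)$ qualifies for three or more receivers exactly when $q\le3$.

A *chain* is a tuple $(U_1,\dots,U_K)$, independent of the noise, in which $U_1$ determines $X$ and each $U_j$ determines $U_{j+1}$. We take $U_{K+1}$ constant. For weights $\boldsymbol\lambda\ge0$, put
$$J=\sum_{j=1}^K\lambda_jI(U_j;Y_j|U_{j+1}).$$
The maximum of $\sum_j\lambda_jR_j$ over the capacity region is the supremum $C(\boldsymbol\lambda)$ of $J$ over all chains [3], [4], [12].

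Let $C^{\rm NE}(\boldsymbol\lambda)$ be the maximum of $J$ over chains $U_j=(V_j,\dots,V_K)$ with independent $V_j$ and $X=V_K\cdots V_1$. Both $C$ and $C^{\rm NE}$ are continuous in the weights and in the noise laws.

If $C^{\rm NE}=C$ for all weights, NE achieves the capacity region by random codebooks, successive decoding and time sharing. The next lemma, proved in Appendix A, shows that other codes cannot close a single-letter gap.

**Lemma 1.** *If $C^{\rm NE}(\boldsymbol\lambda)<C(\boldsymbol\lambda)$ for some $\lambda_1\le\dots\le\lambda_K$, then NE does not achieve the capacity region with any codebooks and decoders.*

Appending a receiver with $N_{K+1}=1$ and $\lambda_{K+1}=\lambda_K$ changes neither $C$ nor $C^{\rm NE}$. A gap therefore persists for any larger number of receivers.

## III. Symmetric Group-Operation DBCs

Let $G$ be a group of order $q\ge2$. The law $\rho\delta_1+(1-\rho)\pi$ is called *symmetric with parameter $\rho$*, where $-1/(q-1)\le\rho\le1$. Suppose $N_j$ is symmetric with parameter $\rho_j$, and put $\theta_j=\rho_1\cdots\rho_j$. Define
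$$D_\theta(p)=D\big(\theta p+(1-\theta)\pi\,\big\|\,\pi\big),\qquad d(s)=D_s(\delta_1).$$
If $P_j$ denotes the conditional law of $X$ given $U_j$, then
$$I(U_j;Y_j|U_{j+1})=\mathbb E D_{\theta_j}(P_j)-\mathbb E D_{\theta_j}(P_{j+1}).\tag{1}$$

**Theorem 2.** *If every $\rho_j\ge0$, the capacity region is the closed convex hull of the rate vectors satisfying*
$$0\le R_j\le d(\theta_jt_{j-1})-d(\theta_jt_j),\qquad j=1,\dots,K,$$
*for some $1=t_0\ge t_1\ge\dots\ge t_K=0$. Moreover, $C^{\rm NE}=C$ for all weights.*

The proof uses three lemmas. The first restates [8, Proposition 17]: among laws of given entropy, a symmetric law with nonnegative parameter minimizes the output entropy of a symmetric channel.

**Lemma 2 ([8]).** *If $0<\theta\le\theta'\le1$, $0\le t\le1$ and $D_{\theta'}(p)=d(\theta't)$, then $D_\theta(p)\le d(\theta t)$.*

Put $\varepsilon_0(s)=sd'(s)/d(s)$ and $\varepsilon_1(s)=sd''(s)/d'(s)$.

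**Lemma 3.** *For $i=0,1$ there is $s_i\in[0,1)$ such that $\varepsilon_i$ strictly decreases on $(0,s_i)$ and strictly increases on $(s_i,1)$.*

*Proof.* Let $x=\ln\frac{1+(q-1)s}{1-s}$. Then $d'(s)=\frac{q-1}{q}x$, and
$$\varepsilon_1=\frac1q\int_0^1\big(e^{xy}+(q-1)e^{-xy}\big)\,dy.$$
This is strictly convex in $x$ and tends to infinity, which settles $i=1$.

The sign of $\varepsilon_0'$ is that of $d\cdot(1+\varepsilon_1)-sd'$. This function vanishes at $0$ and has derivative $d\cdot\varepsilon_1'$. It is therefore negative on an initial interval, possibly empty, and positive afterwards. Since $\varepsilon_0\to\infty$ as $s\to1$, we have $s_0<1$. ∎

**Lemma 4.** *Let $j\ge2$, let $1>\theta_1>\dots>\theta_j>0$, and let the weights be positive. Consider the maximization of*
$$\sum_{k\le j}\lambda_k[d(\theta_kt_{k-1})-d(\theta_kt_k)]\quad\text{over}\quad 1=t_0\ge\dots\ge t_j=0.$$
*If two maximizers have $t_{j-1}=t'$ and $t_{j-1}=t''$ with $t'<t''$, then $t'=0$ and $\theta_jt''\le s_0$.*

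The proof is in Appendix B.

*Proof of Theorem 2.* Taking $V_j$ symmetric with parameter $t_j/t_{j-1}$ (arbitrary if $t_{j-1}=0$) gives the stated rates by (1).

For the converse, continuity lets us assume positive weights and $1>\theta_1>\dots>\theta_K>0$. Let $S_j(p)$ be the supremum of the first $j$ terms of $J$ when $X\sim p$ and $U_{j+1}$ is constant. Let $a_j(t)$ be the maximum of $\sum_{k\le j}\lambda_k[d(\theta_kt_{k-1})-d(\theta_kt_k)]$ over $1=t_0\ge\dots\ge t_j=t$. The function $a_j$ is continuous, and both $a_j(t)$ and $a_j(t)+\lambda_jd(\theta_jt)$ are nonincreasing.

We prove by induction on $j$ that
$$S_j(p)+\mu D_\theta(p)\le\max_{0\le t\le1}[a_j(t)+\mu d(\theta t)]\tag{2}$$
for all $p$, $\mu\ge0$ and $0<\theta\le\theta_j$. The case $j=K$, $\mu=0$ is the converse.

*The case $\theta=\theta_j$.* For $j=1$, we have $S_1(p)=a_1(t)$ when $D_{\theta_1}(p)=d(\theta_1t)$. For $j\ge2$, put $\mu'=\max(\mu,\lambda_j)$. Conditioning on $U_j$, and using (1) and the convexity of $D_{\theta_j}$, gives
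$$S_j(p)+\mu D_{\theta_j}(p)\le\sup_{\mathbb EP=p}\mathbb E\big[S_{j-1}(P)+\mu'D_{\theta_j}(P)\big]\le\max_t[a_{j-1}(t)+\mu'd(\theta_jt)].$$
The last step is the induction hypothesis. If $\mu\ge\lambda_j$, (2) follows from $a_{j-1}\le a_j$. Otherwise the right side equals $a_j(0)$, and (2) follows again.

*The case $\theta<\theta_j$.* Write $D_{\theta_j}(p)=d(\theta_jt)$. Regard $a_j$ as a function of $s=d(\theta_jt)$, and let $\hat a$ be its least concave majorant, which is nonincreasing. The preceding case, for all $\mu\ge0$, gives $S_j(p)\le\hat a(s)$. Lemma 2 gives $D_\theta(p)\le d(\theta t)$. So (2) holds if $\hat a(s)=a_j(t)$, which is always so for $j=1$.

Otherwise $\hat a$ is affine, with some slope $-\kappa\le0$, between parameters $t'<t<t''$. Both $t'$ and $t''$ maximize $a_j(\cdot)+\kappa d(\theta_j\cdot)$, and $t$ does not. This function is thus not nonincreasing, so $\kappa>\lambda_j$.

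At a maximizer, the optimal choice in the definition of $a_j$ must then have $t_{j-1}=t_j$. Hence $t'$ and $t''$ also maximize $a_{j-1}(\cdot)+\kappa d(\theta_j\cdot)$. Lemma 4, with last weight $\kappa$, gives $t'=0$ and $\theta_jt''\le s_0$.

By Lemma 3, the ratio $d(\theta\,\cdot)/d(\theta_j\,\cdot)$ increases on $(0,t'']$. With $w=d(\theta_jt)/d(\theta_jt'')$ we therefore have $d(\theta t)\le w\,d(\theta t'')$, and
$$S_j(p)+\mu D_\theta(p)\le(1-w)a_j(0)+w[a_j(t'')+\mu d(\theta t'')].$$
This proves (2). ∎

## IV. DBCs With Zeros

Let $M=M'\cup\{0\}$ be obtained by adjoining a zero. Given an $M$-DBC, put $\beta_j=\Pr(N_1,\dots,N_j\ne0)$. Its *sub-channel* is the $M'$-DBC in which each $N_j$ is conditioned to be nonzero (and is arbitrary if $N_j=0$ surely). The next theorem extends the decomposition that [1] uses for discrete multiplication.

**Theorem 3.** *The capacity region is the closed convex hull of the rate vectors satisfying*
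$$0\le R_j\le\frac{\tau}{t_j}h(\beta_jt_j)-\frac{\tau}{t_{j-1}}h(\beta_jt_{j-1})+\tau\beta_jR_j',\tag{3}$$
*where $1=t_0\ge\dots\ge t_K=\tau>0$ and $(R_j')$ lies in the capacity region of the sub-channel. If $C^{\rm NE}=C$ for all weights on the sub-channel, the same holds on the channel.*

*Proof.* By continuity assume $0<\beta_j<1$. Let $A$ and $A_j$ be the indicators of $X\ne0$ and $Y_j\ne0$, and let $\tau=\Pr(A=1)>0$. For every chain,
$$I(U_j;Y_j|U_{j+1})=I(U_j;A_j|U_{j+1})+\tau\beta_jI(U_j;Y_j|U_{j+1},A_j=1).$$
The last mutual informations are the rates, on the sub-channel, of the chain conditioned on $A=1$.

The variables $A_j$ are the outputs of a broadcast Z channel with input $A$. Put $b_j(t)=\tau h(\beta_jt)/t$, which strictly decreases on $[\tau,1]$. By [1, Lemma 1],
$$H(A_j|U)\ge b_j(t)\quad\Longrightarrow\quad H(A_{j+1}|U)\ge b_{j+1}(t).$$
Define $t_j\in[\tau,1]$ by $H(A_j|U_{j+1})=b_j(t_j)$, so that $t_K=\tau$. Then
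$$b_j(t_j)\ge H(A_j|U_j)\ge b_j(t_{j-1}).$$
Hence $t_j\le t_{j-1}$ and $I(U_j;A_j|U_{j+1})\le b_j(t_j)-b_j(t_{j-1})$. This proves the converse.

For achievability, take a chain for the sub-channel and independent bits $B_j$ with $\Pr(B_j=1)=t_j/t_{j-1}$. Append $(B_j,\dots,B_K)$ to $U_j$, and send $0$ unless all the bits equal $1$. This gives (3). If the sub-channel chain is an NE chain, the same rates result from replacing $V_j$ by $0$ when $B_j=0$, which is again NE. ∎

Gaps also pass to larger alphabets. Call a partition $M=M'\cup L$ a *splitting* if $1\in M'$, $L\ne\emptyset$, $M'M'\subseteq M'$, $M'L\subseteq L$, and $lx=l$ for all $l\in L$ and $x\in M$. Adjoining a zero is the case $|L|=1$.

**Lemma 5.** *Let $M=M'\cup L$ be a splitting, let the noise take values in $M'$, and let the weights be nondecreasing. If $C^{\rm NE}<C$ with input alphabet $M'$, then $C^{\rm NE}<C$ with input alphabet $M$.*

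*Proof.* Let $A=X$ if $X\in L$, and $A=*$ otherwise. Every receiver observes $A$, so
$$J=\sum_j\lambda_jI(U_j;A|U_{j+1})+\Pr(A=*)\,J',$$
where $J'$ is the value of the chain conditioned on $A=*$. The sum is at most $\lambda_KH(A)$, with equality when $U_K$ determines $A$.

Under NE, the event $A=*$ says that every $V_j$ lies in $M'$. Conditioning on it preserves independence. Define the strictly increasing function
$$\Phi(c)=\max_A[\lambda_KH(A)+c\Pr(A=*)]=\lambda_K\ln\big(|L|+e^{c/\lambda_K}\big).$$
Then $C^{\rm NE}_M\le\Phi(C^{\rm NE}_{M'})<\Phi(C_{M'})\le C_M$. ∎

## V. Group-Operation DBCs With Three Receivers

**Theorem 4.** *Every group $G$ of order $q\ge3$ has a three-receiver DBC with $C^{\rm NE}(\lambda,1,4)<C(\lambda,1,4)$ for some $\lambda\in(0,1)$.*

*Proof.* Use symmetric noise with $(\rho_1,\rho_2,\rho_3)=(1,-\eta,1/2)$, where $\eta>0$ is small. Put
$$F=\lambda H+D_{-\eta},\qquad f=4D_{-\eta/2}-D_{-\eta}.$$
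By (1),
$$J=\mathbb EF(P_2)+\mathbb Ef(P_3)-4D_{-\eta/2}(p_X).$$

We first study $f$. Let $a_x=qp(x)-1$ and $m(p)=q^{-1}\sum_xa_x^3$. Taylor expansion gives
$$f(p)=-\eta^3m(p)/12+O(\eta^4),$$
uniformly on the simplex and together with first derivatives. The uniform law on $q-1$ points has $m<0$. For small $\eta$, every maximizer $p$ of $f$ therefore has $m(p)$ below a fixed negative constant. Fix such an $\eta$. Each maximizer has two properties.

- The gradient $\nabla f(p)$ is not a constant vector. Indeed, the derivative of $f$ along $p-\pi$ is $-\eta^3m(p)/4+O(\eta^4)>0$.
- Its support has more than $q/2$ elements. Indeed, suppose $p$ has $k\ge q/2$ zeros. Applying $a^3\ge3a-2$ to the other coordinates gives $qm(p)\ge4k-2q\ge0$.

Suppose now that NE attains $C(\lambda,1,4)$ for all small $\lambda$. Let $v$, $w$ and $p$ be the laws of $V_1$, $V_2$ and $V_2V_1$. Translation invariance gives $J\le F(v)+f(p)$.

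On the other hand, every finite mixture $\sum_iw_ip_i$ yields a chain with
$$J=\sum_iw_iF(p_i)+f\Big(\sum_iw_ip_i\Big),\tag{4}$$
by letting $U_3$ be a uniform left translation. So the mixture of the translates $gv$ with weights $w(g)$ maximizes (4).

Entropy has infinite slope at the boundary of the simplex, so $v$ has full support. Put $c=\nabla f(p)$. Varying the component $gv$ shows that $\nabla F(v)(x)+c(gx)$ is independent of $x$, for each $g$ in the support $S$ of $w$. For $g,g'\in S$, the difference $c(gx)-c(g'x)$ is thus constant in $x$. Summing over $x$ shows that it is zero. If $|S|>q/2$, any two elements of $G$ lie in a common set $Sx$, so $c$ is constant.

Let $\lambda\to0$ along a sequence for which $v$ and $w$ converge. Point masses in (4) give $C\ge D_{-\eta}(\delta_1)+\max f$, and $D_{-\eta}$ is maximized only at point masses. In the limit, $v$ is therefore a point mass, $p$ maximizes $f$, and $w$ is a translate of $p$. The second property gives $|S|>q/2$ for small $\lambda$. Hence $\nabla f$ is constant at the limit of $p$, contrary to the first property. ∎

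In particular, the sign condition in Theorem 2 cannot be dropped for any $q\ge3$.

## VI. Operations Other Than Groups

Say that $M$ has *property (P)* if $C^{\rm NE}(\lambda,1)=C(\lambda,1)$ for every two-receiver $M$-DBC and every $\lambda\in(0,1]$.

We test (P) on channels with $Y_1=X$. If $W$ is the channel to $Y_2$, then $J=\lambda H(X|U_2)+I(U_2;Y_2)$. Assume that every output of $W$ is reachable. For a positive law $Q$, put
$$\Lambda(p)=\lambda H(p)+D(pW\|Q),\qquad c=\max_p\Lambda(p).$$
The following optimality conditions are a form of the duality method of [5] and [1].

**Lemma 6.** *Let $p$ maximize $\Lambda$. Then $p(x)>0$ whenever $W_x$ gives probability less than $\lambda$ to the zeros of $pW$. If $p(x)>0$, then*
$$-\lambda\ln p(x)+\sum_zW_x(z)\ln\frac{pW(z)}{Q(z)}=c.\tag{5}$$
*If $(U_2,X)$ attains $C(\lambda,1)$ and $Q$ is the law of $Y_2$, then $Q$ is positive, $c=C(\lambda,1)$, and every conditional law of $X$ given $U_2$ maximizes $\Lambda$.*

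*Proof.* Moving mass $\eta$ to a zero $x$ of $p$ changes $\Lambda$ by
$$\big[\lambda-W_x(\{z:pW(z)=0\})\big]\,\eta\ln(1/\eta)+O(\eta).$$
This gives the first claim. The left side of (5) is constant on the support of $p$ by stationarity, and its mean under $p$ is $\Lambda(p)$.

For the last claim, give $U_2$ a new value with probability $\eta$ and conditional law $p$. The derivative of $J$ at $\eta=0$ is $\Lambda(p)-J$, and it is $+\infty$ if $pW$ charges a zero of $Q$. Hence $Q>0$ and $\Lambda\le J$. The mean of $\Lambda$ over the conditional laws equals $J$. ∎

**Lemma 7.** *If $M$ has property (P) and is not a group, it has a splitting $M'\cup L$ such that $l\mapsto al$ permutes $L$ for each $a\in M'$.*

The proof is in Appendix C.

**Lemma 8.** *If $M$ has a splitting as in Lemma 7, with $M'\cong G^{(r)}$ and $m=|L|\ge2$, then (P) fails.*

*Proof.* Let $N_1$ be uniform on $G$ if $r=0$, and let it be the zero of $M'$ otherwise. Put $\alpha=1/(10m)$. Let $N_2$ equal each $l\in L$ with probability $\alpha$, and equal $1$ otherwise.

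Merging $M'$ into one symbol $*$, at the input and at both outputs, does not change $J$. The merged channel has $Y_1=X$ and
$$W_l=\delta_l,\qquad W_*=(1-m\alpha)\delta_*+\alpha\sum_{l\in L}\delta_l.$$
Under NE, each conditional law of $X$ gives $*$ mass either $0$ or $\Pr(V_1\in M')$.

Let $\pi$ be uniform on the $m+1$ symbols, and put $\phi_\lambda(p)=D(pW\|\pi W)-\lambda D(p\|\pi)$. Then
$$J-\lambda\ln(m+1)=\mathbb E\phi_\lambda(P_2)-D(p_XW\|\pi W).\tag{6}$$
The function $\phi_\lambda$ and its derivative vanish at $\pi$. Its Hessian there, on vectors $y$ with zero sum, is
$$(m+1)\left[\frac{\sum_ly_l^2+(1-(m+1)\alpha)y_*^2}{1+\alpha}-\lambda\|y\|^2\right].$$
This is negative definite for $\lambda>1/(1+\alpha)$.

Let $\lambda^*=\sup_{p\ne\pi}D(pW\|\pi W)/D(p\|\pi)\le1$. Taking $p=\delta_l$ and using $\ln3>1+\alpha$ gives
$$\lambda^*\ge1-\frac{\ln(1+\alpha)}{\ln(m+1)}>\frac1{1+\alpha}.$$
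Fix $\lambda_0$ strictly between $1/(1+\alpha)$ and $\lambda^*$. There is a neighborhood $\mathcal O$ of $\pi$ on which $\phi_\lambda\le0$ for all $\lambda\ge\lambda_0$.

Let $\lambda_0\le\lambda<\lambda^*$. Some $p$ has $\phi_\lambda(p)>0$. Using $p$ with small probability, and $\pi$ otherwise, shows that the maximum of (6) is positive.

Suppose NE attains this maximum for every such $\lambda$. Since $\lambda>1-\alpha$, Lemma 6 shows that every conditional law charges $*$. They must then all give $*$ the same mass, namely $p_X(*)$. One of them, say $p_\lambda$, has $\phi_\lambda(p_\lambda)>0$ and so lies outside $\mathcal O$.

We have $\phi_\lambda\le(\lambda^*-\lambda)\ln(m+1)$. As $\lambda\uparrow\lambda^*$, positivity of (6) therefore forces $p_XW\to\pi W$. A limit point $p$ of $p_\lambda$ satisfies
$$p\ne\pi,\qquad p(*)=\pi(*),\qquad\phi_{\lambda^*}(p)=0=\max\phi_{\lambda^*}.$$
Equation (5), with $Q=\pi W$ and $x=*$, now reads
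$$\sum_{l\in L}\ln\frac{pW(l)}{\pi W(l)}=0.$$
These ratios have arithmetic mean $1$, so they all equal $1$. Since $W$ is invertible, $p=\pi$, a contradiction. ∎

*Proof of Theorem 1.* For sufficiency, Theorem 3 reduces the claim to $r=0$.

- If $K=2$, the claim is the group result of [1]. Explicitly,
$$J\le\lambda_2\ln|G|-\lambda_1H(N_1)+\max_{V}[\lambda_1H(VN_1)-\lambda_2H(VN_1N_2)],$$
and NE attains this with $V_1$ a maximizer and $V_2$ uniform.
- If $|G|=2$, every noise law is symmetric. Relabeling outputs makes each $\rho_j\ge0$, so Theorem 2 applies.
- If $|G|=1$, all rates are zero.

For necessity, Lemma 1 and the remark after it show that $M$ has property (P). We show by induction on $|M|$ that (P) implies $M\cong G^{(r)}$. If $M$ is not a group, take the splitting of Lemma 7. By Lemma 5, $M'$ has property (P), so $M'\cong G^{(r)}$. Lemma 8 gives $|L|=1$, and hence $M\cong G^{(r+1)}$.

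Finally, let $M\cong G^{(r)}$ with $|G|\ge3$, and let $K\ge3$. Theorem 4 gives a gap over $G$. Lemma 5 transfers it to $M$, and appending receivers extends it to $K$ receivers. By Lemma 1, NE does not achieve the capacity region. ∎

## VII. Permutation Encoding for Input-Symmetric DBCs

The *symmetry group* of a DBC consists of the input permutations that act on each transition matrix as a permutation of its outputs. The DBC is input-symmetric if this group is transitive.

Permutation encoding [1] uses a smallest nonempty subset of the group whose permutation matrices sum to a multiple of the all-ones matrix. Let $l_s$ be the size of that subset and $k$ the number of inputs. Conjecture 1 of [1] asserts that $l_s=k$. Transitive groups having no such subset of size $k$ are known [10], [11]. The following construction realizes a large gap on a channel.

**Theorem 5.** *For every $m\ge2$, there is an input-symmetric DBC with $k=2^{m+1}-2$ and $l_s=k(k+2)/4$. In particular, $k=6$ and $l_s=12$ occur.*

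*Proof.* Let $\mathbb F=\mathrm{GF}(2^m)$, and take the input alphabet $\mathbb F^\times\times\mathrm{GF}(2)$. The maps
$$\gamma_{a,b}(c,e)=(ac,\;e+\mathrm{Tr}(bc)),\qquad a\in\mathbb F^\times,\ b\in\mathbb F,$$
form a transitive group $\Gamma$ of order $2^m(2^m-1)=k(k+2)/4$.

Choose a law $w$ on the inputs with distinct entries. Let $Y_1$ take values in $\Gamma$, with
$$\Pr(Y_1=\gamma\,|\,X=x)=\frac{k}{|\Gamma|}\,w(\gamma^{-1}x),$$
and let $Y_2$ be the output of an erasure channel with input $Y_1$. Every element of $\Gamma$ is a symmetry. Conversely, a symmetry $\sigma$ satisfies $w\circ\sigma=w\circ\gamma^{-1}$ for some $\gamma\in\Gamma$, so $\sigma\in\Gamma$.

Let a nonempty set $S\subseteq\Gamma$ sum to a multiple of the all-ones matrix. For each $a$, the set $B_a=\{b:\gamma_{a,b}\in S\}$ is nonempty, and $\mathrm{Tr}(bc)$ is balanced on it for every $c\ne0$. All nontrivial Fourier coefficients of its indicator vanish, so $B_a=\mathbb F$. Hence $S=\Gamma$. ∎

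## VIII. Conclusions

Among finite operations with an identity, NE is optimal for all noise laws only on groups with a chain of zeros. A third receiver leaves only the groups of order one and two. Symmetric noise with nonnegative parameters restores optimality for every group and every number of receivers.

The classification does not cover operations without an identity. For an excluded operation, it also does not list the individual noise laws for which NE remains optimal.

## Appendix A: Proof of Lemma 1

We show that a good code has small dual total correlation, and then condition on a few coordinates. The second device is used by Austin [9] and is related to wringing [13].

By continuity assume $0<\lambda_1<\dots<\lambda_K$. Suppose NE codes of length $n\to\infty$ achieve a point with $\sum_j\lambda_jR_j=C$. Put $\mathbf U_j=(\mathbf V_j,\dots,\mathbf V_K)$. Fano's inequality and independence of the codewords give $nC-o(n)\le J_n$, where
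$$
\begin{aligned}
J_n&=\sum_j\lambda_j[H(\mathbf Y_j|\mathbf U_{j+1})-H(\mathbf Y_j|\mathbf U_j)]\\
&=\lambda_KH(\mathbf Y_K)-\lambda_1H(\mathbf Y_1|\mathbf X)+\sum_{j\ge2}\lambda_{j-1}[H(\mathbf Y_{j-1}|\mathbf U_j)-H(\mathbf Y_j|\mathbf U_j)]\\
&\qquad-\sum_{j\ge2}(\lambda_j-\lambda_{j-1})H(\mathbf Y_j|\mathbf U_j).
\end{aligned}\tag{7}
$$
Define
$$\Delta_j=H(\mathbf Y_j|\mathbf U_j)-\sum_iH\big(Y_{j,i}\,\big|\,\mathbf U_j,(Y_{j,l})_{l\ne i}\big)\ge0.$$
Note that $\Delta_1=0$.

For $j\ge2$, let $\tilde U_{j,i}$ consist of $\mathbf U_j$, the outputs $Y_{k,l}$ with $k\ge j$ and $l<i$, and those with $k\ge j-1$ and $l>i$. With $\tilde U_{1,i}=(X_i,\tilde U_{2,i})$, these form a chain for time $i$. We have
$$H(\mathbf Y_{j-1}|\mathbf U_j)-H(\mathbf Y_j|\mathbf U_j)=\sum_i[H(Y_{j-1,i}|\tilde U_{j,i})-H(Y_{j,i}|\tilde U_{j,i})],$$
$$H(\mathbf Y_j|\mathbf U_j)\ge\Delta_j+\sum_iH(Y_{j,i}|\tilde U_{j,i}).$$
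The first relation follows by replacing $\mathbf Y_{j-1}$ by $\mathbf Y_j$ one coordinate at a time (the Csiszár sum identity [12]). The more degraded outputs included in $\tilde U_{j,i}$ do not affect these entropies. The second relation holds because $\tilde U_{j,i}$ contains $\mathbf U_j$ and $(Y_{j,l})_{l\ne i}$.

Substitution in (7) gives $J_n\le nC-\sum_{j\ge2}(\lambda_j-\lambda_{j-1})\Delta_j$. Hence every $\Delta_j=o(n)$.

Let $S$ be a uniform $k$-subset of the coordinates, and let $I$ be uniform outside $S$. Put $H_j(k)=H(Y_{j,I}|\mathbf U_j,\mathbf Y_{j,S},S,I)$. This is nonincreasing in $k$. The chain rule gives
$$\Delta_j=\sum_{l=0}^{n-1}[H_j(l)-H_j(n-1)]\ge(k+1)[H_j(k)-H_j(n-1)].$$
Choose $k=o(n)$ with every $\Delta_j/(k+1)\to0$. Then $H(\mathbf Y_j|\mathbf U_j)\ge nH_j(k)-o(n)$.

Let $T$ consist of $S$, $I$ and the restrictions of all the codewords to $S$. The codewords remain independent given $T$, and $\mathbf Y_{j,S}$ then depends only on the noise in $S$. Hence $H_j(k)\ge H(Y_{j,I}|U_{j,I},T)$. Also
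$$H(\mathbf Y_j|\mathbf U_{j+1})\le nH(Y_{j,I}|U_{j+1,I},T)+(K+1)k\ln|M|.$$
It follows that
$$J_n\le n\sum_j\lambda_jI(U_{j,I};Y_{j,I}|U_{j+1,I},T)+o(n)\le nC^{\rm NE}+o(n).$$
This contradicts $C^{\rm NE}<C$. ∎

## Appendix B: Proof of Lemma 4

We use marginal utilities, as Tse [14] does for Gaussian channels. Here two utilities may cross twice.

Assign the interval $(t_k,t_{k-1})$ to Receiver $k$. The objective is $\int_0^1g$, where $g$ equals $g_k(t)=\lambda_k\theta_kd'(\theta_kt)$ on that interval. Note that $tg_k'(t)/g_k(t)=\varepsilon_1(\theta_kt)$.

At a maximizer, let $b$ separate two nonempty intervals, with Receiver $k$ below and Receiver $k'<k$ above. The first- and second-order conditions give
$$g_k(b)=g_{k'}(b),\qquad\varepsilon_1(\theta_kb)\le\varepsilon_1(\theta_{k'}b).$$
By Lemma 3, $\theta_{k'}b>s_1$, and $\varepsilon_1(\theta_lt)>\varepsilon_1(\theta_kt)$ for all $l\le k'$ and $t>b$. Thus $g$ is continuous and has the following properties.

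- (a) If Receiver $k$ owns the lowest nonempty interval, $g/g_k$ equals $1$ there and strictly increases above it.
- (b) If Receiver $k$ owns any higher interval, $g_l/g$ increases on that interval for every $l<k$.

Consider the maximizer with $t_{j-1}=t''$. We claim that $g_l(t'')\le g_j(t'')$ for all $l<j$. Otherwise $g_l>g$ near $t''$ for some $l$. By (b), this inequality persists on all intervals above $t''$ whose owners have index greater than $l$. Giving those intervals, and a short interval below $t''$, to Receiver $l$ would increase the objective. This proves the claim.

Let $\tilde g$ be the integrand of the other maximizer. The claim gives $\tilde g(t'')\le g_j(t'')$. If $t'>0$, (a) gives the opposite strict inequality. So $t'=0$, and the lowest interval of this maximizer belongs to some $k<j$. Then
$$\frac{t''g_j(t'')}{\varepsilon_0(\theta_jt'')}=\int_0^{t''}g_j\le\int_0^{t''}\tilde g\le\frac{\tilde g(t'')}{g_k(t'')}\int_0^{t''}g_k\le\frac{t''g_j(t'')}{\varepsilon_0(\theta_kt'')}.$$
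The three inequalities follow from optimality, from (a), and from the claim. Hence $\varepsilon_0(\theta_kt'')\le\varepsilon_0(\theta_jt'')$. Since $\theta_k>\theta_j$, Lemma 3 gives $\theta_jt''\le s_0$. ∎

## Appendix C: Proof of Lemma 7

*Step 1: The channel.* Take $N_1=1$ and $N_2\sim\nu$. Choose $\nu$ positive and so close to $\delta_1$ that the rows $W_x$ are distinct and every capacity-achieving input law of $W$ is positive. If $C_0$ is the capacity of $W$ and $Q_0$ its optimal output law, then $D(W_x\|Q_0)=C_0$ for all $x$.

Put $B(u,z)=\{w:uw=z\}$ and $\Delta(x,u)=D(W_x\|W_u)$. This is finite exactly when $xM\subseteq uM$, and then
$$\Delta(x,u)=\sum_w\nu(w)\big[\ln\nu(B(x,xw))-\ln\nu(B(u,xw))\big].$$

These expressions are homogeneous in $\nu$. The functions $\nu(w)\ln\nu(B)$, for $w\in M$ and nonempty $B\subseteq M$, are linearly independent on the positive orthant. To see this, continue a linear relation analytically around one complex hyperplane $\nu(B)=0$.

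By avoiding the zeros of finitely many nonzero analytic functions, we may therefore choose $\nu$ with the following property. Two finite values of $\Delta$ are equal only if, for every $w$, their formal differences of sets
$$\sigma_w(x,u)=[B(x,xw)]-[B(u,xw)]$$
are equal.

*Step 2: The limit $\lambda\to0$.* By (P), there is an optimal NE pair for each $\lambda$. Let $v$ be the law of $V_1$ and $av$ the law of $aV_1$. Pass to a sequence $\lambda\to0$ along which the laws of $V_1$ and $V_2$ converge.

The limit has $I(V_2;Y_2)=C_0$. So $X$ has full support and $I(X;Y_2|V_2)=0$. Since the rows of $W$ are distinct, $X$ is a function of $V_2$. As both take values in $M$, the variable $V_2$ has full support and this function is a bijection. Considering $V_2=1$ shows that $v\to\delta_b$ for some $b$. The bijection is $a\mapsto ab$.

For small $\lambda$, every $av$ maximizes $\Lambda$, and $av\to\delta_{ab}$. Moreover $Q\to Q_0$ and $c\to C_0$. Lemma 6 gives
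$$-\lambda\ln(av)(x)\longrightarrow\Delta(x,ab).\tag{8}$$
This includes infinite values, for which either $(av)(x)=0$ or the left side diverges by (5). Since $(av)(x)=\sum_{y:ay=x}v(y)$, we obtain
$$\Delta(x,ab)=\min_{y:\,ay=x}\Delta(y,b),\qquad\min\emptyset=\infty.\tag{9}$$

Choose $a$ with $ab=1$. The left side of (9) is then always finite. So $y\mapsto ay$ is a bijection and every $\Delta(y,b)$ is finite. Taking $y=1$ gives $bM=M$.

For every $a$, (9) now says that $x\in aM$ if and only if $xM\subseteq(ab)M$. In particular $aM\subseteq(ab)M$. Summing cardinalities over $a$ gives $aM=(ab)M$. It follows that
$$x\in uM\quad\Longrightarrow\quad xM\subseteq uM.\tag{10}$$

*Step 3: Algebraic consequences.* Let $u=ab$ and $x\in uM\setminus\{u\}$, and let $y$ attain the minimum in (9). For each $w$, define $w^*$ by $bw^*=yw$. Step 1 gives
$$[B(x,xw)]-[B(u,xw)]=[B(y,yw)]-[\{w^*\}].$$
Thus one of two alternatives holds:

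- (i) $B(u,xw)=\{w^*\}$;
- (ii) $B(u,xw)=B(x,xw)$ and $w^*=w$.

In both cases $uw^*=xw$. For $w=1$, alternative (ii) would give $u=x$, so (i) holds. This proves, for all $u$, $a$, $w$ and $w'$,
$$uw=uw'\ne u\quad\Longrightarrow\quad w=w',\tag{11}$$
$$(ab)w\ne ab\quad\Longrightarrow\quad a(bw)=(ab)w.\tag{12}$$

If $uM\ne M$, then $|B(u,u)|\ge2$ by (11). If also $xw=u$ for some $w$, then (i) is impossible, and (ii) gives $1\in B(x,u)$, that is, $x=u$. Therefore
$$uM\ne M,\quad x\in uM\setminus\{u\}\quad\Longrightarrow\quad u\notin xM.\tag{13}$$

Next we show that $a(bw)=(ab)w$ always holds. If $(ab)M=M$, this follows from (12), since only $w=1$ has $(ab)w=ab$. Otherwise (13) and $aM=(ab)M$ force $ab=a$. By (11) and (12), the bijection $w\mapsto bw$ then fixes every element outside $B(a,a)$. It therefore preserves $B(a,a)$, and the identity follows.

We may now replace $V_2$ by $V_2b$, and $V_1$ by the solution $V_1'$ of $bV_1'=V_1$. This changes neither $X$ nor $J$, so we may assume $b=1$. Then $w^*=yw$, and the relation $uw^*=xw$, together with (11), becomes
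$$ay\ne a\quad\Longrightarrow\quad(ay)w=a(yw)\ \text{ for all }w.\tag{14}$$

*Step 4: The splitting.* If $aM=M$ for all $a$, then $ay=a$ only for $y=1$. In that case (14) gives associativity and $M$ is a group. So some $aM\ne M$.

Let $L=\{l:lM=\{l\}\}$ and $M'=M\setminus L$. Then $1\in M'$. If $aM\ne M$, choose $u\in aM$ with $|uM|$ least. By (10) and (13), $u\in L$. Thus $L$ is nonempty and meets every set $aM$.

Let $a\in M'$. If $ay\in L$, then (14) gives $a(yw)=ay\ne a$ for all $w$, so $y\in L$ by (11). Hence $M'M'\subseteq M'$, and there is $l\in L$ with $al\in L$. For any $l'\in L$, (14) shows that $al'\in L$ or $al'=a$. It remains to exclude $al'=a$.

For $z\in L$, the conditional law $zv=\delta_z$ maximizes $\Lambda$, so $c=-\ln Q(z)$. Equation (5) at $z$ thus reads $p(z)^\lambda=pW(z)$. The law $v$ is positive by Lemma 6, and $(av)(al)=v(l)$ by (11). Applying the equation to $v$ at $l$, and to $av$ at $al$, gives
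$$\sum_yv(y)\,[W_y(l)-W_{ay}(al)]=0\tag{15}$$
for all small $\lambda$ in the sequence.

By (8), $v(y)=\exp(-(\Delta(y,1)+o(1))/\lambda)$. The exponents $\Delta(y,1)$ are distinct, because $\sigma_1(y,1)=[B(y,y)]-[\{y\}]$ determines $y$. Every bracket in (15) must therefore vanish.

If $al'=a$, then $l'\ne l$, and the bracket for $y=l'$ equals $0-W_a(al)=-\nu(l)\ne0$. This is a contradiction. Hence $M'L\subseteq L$, and by (11) each $a\in M'$ permutes $L$. ∎

## References

[1] B. Xie, T. Courtade and R. D. Wesel, "Optimal encoding schemes for several classes of discrete degraded broadcast channels," arXiv:0811.4162.

[2] T. M. Cover, "Broadcast channels," *IEEE Trans. Inf. Theory*, vol. 18, 1972.

[3] P. P. Bergmans, "Random coding theorem for broadcast channels with degraded components," *IEEE Trans. Inf. Theory*, vol. 19, 1973.

[4] R. G. Gallager, "Capacity and coding for degraded broadcast channels," *Probl. Peredachi Inf.*, vol. 10, no. 3, 1974.

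[5] H. S. Witsenhausen and A. D. Wyner, "A conditional entropy bound for a pair of discrete random variables," *IEEE Trans. Inf. Theory*, vol. 21, 1975.

[6] R. Benzel, "The capacity region of a class of discrete additive degraded interference channels," *IEEE Trans. Inf. Theory*, vol. 25, 1979.

[7] N. Liu and S. Ulukus, "The capacity region of a class of discrete degraded interference channels," arXiv:cs/0610037.

[8] Y. Gu and Y. Polyanskiy, "Non-linear log-Sobolev inequalities for the Potts semigroup and applications to reconstruction problems," arXiv:2005.05444.

[9] T. Austin, "Multi-variate correlation and mixtures of product measures," arXiv:1809.10272.

[10] P. Müller and G. P. Nagy, "On the non-existence of sharply transitive sets of permutations in certain finite permutation groups," arXiv:1005.1598.

[11] S. Schmidt, C. Vogeli and M. Weber, "Uniformly vertex-transitive graphs," arXiv:1912.00060.

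[12] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge University Press, 2011.

[13] R. Ahlswede, "An elementary proof of the strong converse theorem for the multiple-access channel," *J. Combin. Inform. System Sci.*, vol. 7, 1982.

[14] D. N. C. Tse, "Optimal power allocation over parallel Gaussian broadcast channels," in *Proc. IEEE Int. Symp. Inf. Theory*, 1997.
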